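\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Asymptotic Existence of Hadamard Matrices]
{A Short Proof of the Asymptotic Existence of Hadamard Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Hadamard Conjecture predicts a Hadamard matrix of order $4k$ for
  every $k\geq1$.  Using estimates for primes in arithmetic
  progressions, de Launey proved that, for each $\epsilon>0$, a positive
  proportion of the odd numbers $k$ admit a Hadamard matrix of order
  $2^\ell k$ with $\ell\leq2+\epsilon\log_2k$.  Recent arguments reach
  all large $k$ by combining Golay pairs of lengths $2^i10^j$ with
  families of anticommuting matrices.  We give a simpler,
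  self-contained proof, which also reaches all large $k$.  Everything
  is built from the Hadamard matrix of order two, and the only
  arithmetic needed is to group the equal digits of $k$ in base $2^m$.
\end{abstract}

\keywords{Hadamard matrices, asymptotic existence, complete
  complementary codes, Kronecker product.}

\maketitle

\section{Overview}

Seberry \cite{Sebe76} proved that every odd $k$ admits a Hadamard matrix
of order $2^\ell k$ with $\ell\leq2\log_2k+O(1)$.  The coefficient $2$
was lowered in a series of papers starting with Craigen's \cite{Crai95},
and Du and Jiang \cite{DuJi24} brought it down to $3/20$.  De Launey
\cite{DeLa09} showed that any positive coefficient will do on a set of
positive density.  The purpose of this note is to give a short proof of
his theorem.

\begin{theorem}[de Launey]\label{MainThm}
  Given $\epsilon>0$, let $H(x)$ count the odd $k\leq x$ such that
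  $2^\ell k$ is the order of a Hadamard matrix for at least one integer
  $\ell$ with $1\leq\ell\leq2+\epsilon\log_2k$.  Then
  $H(x)>c_1(\epsilon)x$ for all large $x$, where $c_1(\epsilon)>0$
  depends on $\epsilon$ alone.
\end{theorem}

We obtain it from the following explicit bound.

\begin{theorem}\label{BoundThm}
  Let $m$ be a power of two.  For every integer $k\geq1$ there is a
  Hadamard matrix of order $2^\ell k$ with
  \[
  1\leq\ell\leq\frac{8}{m}\log_2k+8(m2^m+1)\,.
  \]
\end{theorem}

Indeed, fix a power of two $m\geq16/\epsilon$.  For all $k$ beyond some
$k_0(\epsilon)$, each of the two terms on the right is at most
$\frac{\epsilon}{2}\log_2k$.  Hence $H(x)$ counts every odd number
between $k_0(\epsilon)$ and $x$, and Theorem~\ref{MainThm} holds with
any positive $c_1(\epsilon)<1/2$.

\begin{remark}
  1.  Taking for $m$ the largest power of two not exceeding
  $\frac12\log_2\log_2k$ gives $\ell=O(\log k/\log\log k)$.\newline
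  2.  De Launey reaches Theorem~\ref{MainThm} through a result on primes
  of the form $2^jk-1$, and notes that his matrices are cocyclic.  We
  bypass that result, and we make no claim that our matrices are
  cocyclic.
\end{remark}

We now compare our proof with earlier ones.  De Launey's rests on the
work of Erd\H{o}s and Odlyzko \cite{ErOd79}, from which it takes a lower
bound for primes in progressions and a second moment estimate.  That
$\ell=o(\log k)$ is possible for all $k$ is also known.  The shortest
proof we have seen is contained in Section~3 of Young \cite{Youn26}, who
refers to Mark \cite{Mark26} for its arithmetic part.  (Young states the
result for one value of $\epsilon$, but the argument gives every value.)
It obtains Golay pairs of all lengths $2^i10^j$ from the special pair of
length ten and Turyn's product.  It uses the irrationality of $\log_210$
to write an integer greedily as a short sum of these lengths.  It then
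converts the pairs into disjoint skew negacyclic matrices, and joins
them by a large family of anticommuting Hadamard matrices, built from
three matrices of order $16$ due to Kolpakov \cite{Kolp26}.  According to
\cite{DKKOS26}, Kolpakov also claims a bound on $\ell$ far smaller than
ours.  We know \cite{Kolp26} and \cite{Mark26} only through
\cite{DKKOS26} and \cite{Youn26}.

The proof below uses no primes, no special sequences or matrices, no
Diophantine approximation and no anticommuting families.  The idea of
adding the lengths of complementary sequences, at the price of a power
of two, goes back to Craigen \cite{Crai95}.  What we contribute is an
addition rule, Lemma~\ref{CodeLemma}(c), for a class of objects that is
also closed under the Kronecker product.  The summands may then be
products of earlier sums, and so the lengths $2^j$ are the only starting
material required.

The paper has two further sections.  Section~\ref{TheoremSection} proves
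Theorem~\ref{BoundThm}, assuming a lemma that lists three constructions.
Section~\ref{LemmaSection} proves that lemma.  The references serve only
to give credit; no result from them is used.

\section{Proof of Theorem~\ref{BoundThm}}\label{TheoremSection}

A \emph{sign polynomial of length $k$} is a polynomial
$\pm1\pm z\pm\dots\pm z^{k-1}$; for $k=0$ it is the zero polynomial.
For a matrix $P$ over $\mathbb{Z}[z,z^{-1}]$, put
$P^*=P(z^{-1})^\top$.  An \emph{$(n,k)$-code} is an $n\times n$ matrix
$P$ of sign polynomials of length $k$ such that
\[
PP^*=nkI\,.
\]
These are the binary complete complementary codes of signal design; see
\cite{TsLi72}.  The zero matrix is an $(n,0)$-code.

An $(n,k)$-code with $k\geq1$ gives a Hadamard matrix of order $nk$.  To
see this, replace $z$ by the $k\times k$ cyclic shift matrix $Z$.  Each
entry of $P$ becomes a circulant block of $\pm1$'s, and, since
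$Z^{-1}=Z^\top$, the matrix $P^*$ becomes the transpose of $P(Z)$.  Thus
$P(Z)P(Z)^\top=nkI$.

The following lemma is proved in the next section.

\begin{lemma}\label{CodeLemma}
  Let $n$ be a power of two.
  \begin{enumerate}
  \item[(a)] There is a $(2,2^j)$-code for every $j\geq0$.
  \item[(b)] An $(n,k)$-code and an $(n,h)$-code give a
    $(2n^2,kh)$-code.
  \item[(c)] An $(n,k)$-code and an $(n,h)$-code give a
    $(2n^2,k+h)$-code.
  \end{enumerate}
\end{lemma}

It remains to build $k$ economically from powers of two by sums and
products.  We do so by collecting equal digits, a device familiar from
the work of Lupanov \cite{Lupa56} on switching circuits and of Yao
\cite{Yao76} on addition chains.

\begin{lemma}\label{DigitLemma}
  Suppose $k$ has $L$ digits in base $2^m$.  Then $k$ is a sum of at
  most $L/m+2^m$ products, each with two factors, and each factor is a
  sum of at most $m$ powers of two.
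\end{lemma}

\begin{proof}
  Write $k=\sum_{i=0}^{L-1}d_i2^{mi}$ with $0\leq d_i<2^m$.  For each
  value $d$, divide the positions $i$ with $d_i=d$ into groups of size
  $m$ and at most one smaller group.  Altogether there are at most $L/m$
  groups of size $m$ and at most $2^m$ smaller ones.  A group $T$ with
  digit $d$ contributes $d\cdot\sum_{i\in T}2^{mi}$ to $k$.  Both
  factors have the required form, since $d<2^m$ and $|T|\leq m$.
\end{proof}

We now prove Theorem~\ref{BoundThm}.  For $r\geq1$, put
$n_r=2^{2^r-1}$, and let $S_r$ be the set of $k\geq0$ for which an
$(n_r,k)$-code exists.  Since $n_1=2$ and $n_{r+1}=2n_r^2$,
Lemma~\ref{CodeLemma} says that $S_1$ contains every power of two, and
that the sum and the product of two members of $S_r$ lie in $S_{r+1}$.
Also $0\in S_r$.  Padding with zeros and adding in pairs, we see that,
for all $u\geq0$,
\begin{equation}\label{SumEqn}
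  \mbox{a sum of at most $2^u$ members of $S_r$ lies in $S_{r+u}$.}
\end{equation}

Write $m=2^u$, let $L\leq1+(\log_2k)/m$ be the number of digits of $k$
in base $2^m$, and choose the integer $v\geq0$ so that
\[
L/m+2^m\leq2^v<2(L/m+2^m)\,.
\]
By \eqref{SumEqn}, each factor in Lemma~\ref{DigitLemma} lies in
$S_{u+1}$.  So each product lies in $S_{u+2}$, and, by \eqref{SumEqn}
again, $k\in S_{u+v+2}$.  Hence there is a Hadamard matrix of order
$2^\ell k$, where
\[
1\leq\ell=2^{u+v+2}-1<4m\cdot2(L/m+2^m)
\leq\frac{8}{m}\log_2k+8(m2^m+1)\,.
\]
This proves Theorem~\ref{BoundThm}.

\section{Proof of Lemma~\ref{CodeLemma}}\label{LemmaSection}

Let $W_2=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
Its Kronecker powers provide a Hadamard matrix of order $n$, which we
call $W$.  Parts (a) and (b) are classical \cite{Gola61,TsLi72}.

\medskip\noindent(a)  The matrix $W_2$ is a $(2,1)$-code.  If
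$P=(p_{ij})$ is a $(2,k)$-code, then
\[
P'=P\begin{pmatrix}1&1\\z^k&-z^k\end{pmatrix}
\]
has entries $p_{i1}\pm z^kp_{i2}$, and $P'P'^*=2PP^*=4kI$.  So $P'$ is a
$(2,2k)$-code.

\medskip\noindent(b)  Let $P$ be an $(n,k)$-code and $Q$ an
$(n,h)$-code, and put
\[
R=P(z)\otimes Q(z^k)\otimes W_2\,.
\]
The entries of $R$ are $\pm p(z)q(z^k)$, where $p$ and $q$ are entries
of $P$ and $Q$.  These are sign polynomials of length $kh$, and
$RR^*=nk\cdot nh\cdot2I$.  So $R$ is a $(2n^2,kh)$-code.

\medskip\noindent(c)  With $P$ and $Q$ as in (b), put
\[
A=P\otimes I_n\,,\quad B=z^k(I_n\otimes Q)\,,\quad
X=A+B\,,\quad Y=A-B\,.
\]
Since $A$ and $B$ commute, so do $X$ and $Y$.  Moreover,
\[
XX^*+YY^*=2(AA^*+BB^*)=2n(k+h)I\,.
\]
A code is either zero or has a scalar multiple of its adjoint as its
inverse, so $P^*P=PP^*$ and $Q^*Q=QQ^*$.  Hence
$X^*X+Y^*Y=2n(k+h)I$ as well.  The usual two-block array therefore
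satisfies
\begin{equation}\label{ArrayEqn}
  M=\begin{pmatrix}X&Y\\-Y^*&X^*\end{pmatrix}\,,\qquad
  MM^*=2n(k+h)I\,.
\end{equation}

The entries of $M$ do not yet have the right form, because $A$ and $B$
have zeros.  One multiplication removes the zeros from both.  Index the
rows and columns of $P$, $Q$ and $W$ by $\mathbb{Z}/n\mathbb{Z}$, and
define a matrix $V$ of order $n^2$ by
\[
V_{(a,b),(c,d)}=
\begin{cases}
  W_{a,c}&\mbox{if $a+b=c+d$ in $\mathbb{Z}/n\mathbb{Z}$,}\\
  0&\mbox{otherwise.}
\end{cases}
\]
(This is the shift-and-multiply basis of \cite{Wern01}.  Zeros are
removed from orthogonal designs in a similar way in \cite{DaRa09}.)
When its rows and columns are sorted by $a+b$ and $c+d$, the matrix $V$
is a direct sum of $n$ copies of $W$.  So $VV^\top=nI$.  For any
$n\times n$ matrix $F$, the sums defining the following entries each
reduce to a single term:
\begin{align*}
  \bigl((F\otimes I_n)V\bigr)_{(a,b),(c,d)}
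  &=F_{a,\,c+d-b}\,W_{c+d-b,\,c}\,,\\
  \bigl((I_n\otimes F)V\bigr)_{(a,b),(c,d)}
  &=F_{b,\,c+d-a}\,W_{a,c}\,.
\end{align*}
Thus every entry of either product is, up to sign, an entry of $F$.

Take $F=P$ in the first formula and $F=Q$ in the second.  We find that
every entry of $XV$ and of $YV$ has the form
\[
\pm p(z)\pm z^kq(z)\,,
\]
where $p$ and $q$ are entries of $P$ and $Q$.  This is a sign polynomial
of length $k+h$.  Taking $F=P^*$ and $F=Q^*$ instead, we find that every
entry of $X^*V$ and of $Y^*V$ is $f(z^{-1})$ for some sign polynomial
$f$ of length $k+h$.  Multiplication by $z^{k+h-1}$ turns $f(z^{-1})$
into $f$ with its coefficients reversed.  So all entries of
\[
R=\begin{pmatrix}I&0\\0&z^{k+h-1}I\end{pmatrix}
M\begin{pmatrix}V&0\\0&V\end{pmatrix}
\]
are sign polynomials of length $k+h$.  Finally, \eqref{ArrayEqn} and
$VV^\top=nI$ give $RR^*=2n^2(k+h)I$.  So $R$ is a $(2n^2,k+h)$-code, and
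the lemma is proved.

\end{document}
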